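\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{theorem}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\V{{\cal V}}
\def\curl{\mathop{\rm curl}}
\def\Proof{{\smallskip\noindent{\em Proof. }}}
\def\endProof{{\hfill$\bullet$\medskip}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\normalfont\rmfamily}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\title{A short proof of the space-time decay\\ of symmetric Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Brandolese's theorems on the fast decay of Navier--Stokes flows in $\R^d$ $(d=2,3)$ with cyclic, dihedral or polyhedral symmetry. All the rates, in space and in time, follow from one estimate for the Oseen kernel averaged over the symmetry group. Neither the vorticity equation nor a smallness condition is used.
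\end{abstract}

\section{Introduction and main results}

We are concerned with the behavior, for large $|x|$ and large $t$, of an unforced viscous incompressible fluid in $\R^d$, $d=2,3$. Given a divergence-free initial velocity $a$, we write the Navier--Stokes equations as
$$
u(t)=e^{t\Delta}a-\int_0^t e^{(t-s)\Delta}\P\nabla\cdot(u\otimes u)(s)\,ds,
\eqno\hbox{(NS)}
$$
where $\P$ is the Leray projector and $\nabla\cdot(f\otimes v)=\sum_j\partial_j(f_jv)$.

However well localized $a$ may be, one cannot in general do better than the rates $|x|^{-(d+1)}$ and $t^{-(d+1)/2}$ (see \cite{DS94}, \cite{Sch91}, \cite{BrM}). Brandolese \cite{Bra04} discovered that finite symmetry groups lead to much higher rates. Our aim is to give a direct and elementary proof of his two main theorems.

A vector field $v$ is called {\em invariant\/} under a group $G\subset O(d)$ if $v(Px)=Pv(x)$ for all $P\in G$ and all $x$. The space $L^\infty_\gamma$ has the norm $\|(1+|x|)^\gamma v\|_\infty$, and $v$ is {\em rapidly decreasing\/} if it belongs to every $L^\infty_\gamma$. As in \cite{Bra04}, elements of $C([0,T],L^\infty_\gamma)$ are bounded in $L^\infty_\gamma$, norm continuous for $t>0$, and continuous at $t=0$ in the sense of distributions. For $T=\infty$ the interval is $[0,\infty[$.

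By a {\em strong solution\/} on $[0,T]$ we mean a solution of (NS) that is bounded on $\R^d\times[0,T']$ for each finite $T'\le T$. The only facts about (NS) that we take for granted are the following classical ones (see \cite{Ler34}, \cite{Lem16}). For $a\in L^2\cap L^\infty$, a strong solution exists for some $T>0$, with $T=\infty$ if $d=2$. It is unique, and it satisfies
\begin{equation}
\label{energy}
\|u(t)\|_2^2+2\int_0^t\|\nabla u(s)\|_2^2\,ds\le\|a\|_2^2 .
\end{equation}

\begin{theorem}
\label{th2D}
Let $a$ be a rapidly decreasing, divergence-free field in $\R^2$, let $u$ be the global strong solution starting from $a$, and let $n\ge1$.
\begin{enumerate}
\item If $a$ is invariant under the rotation group $C_n$ of order $n$, then $u\in C([0,T],L^\infty_{n+1})$ for every finite $T$.
\item If $a$ is invariant under the dihedral group $D_n$ of order $2n$, then for all $x\in\R^2$, $t\ge0$ and $1\le p\le\infty$,
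$$
|u(x,t)|\le C(1+|x|+\sqrt t)^{-(n+1)},\qquad \|u(t)\|_p\le C(1+t)^{-(n+1)/2+1/p}.
$$
\end{enumerate}
\end{theorem}

In dimension three, we denote by ${\bf T}_d$, ${\bf O}_h$ and ${\bf Y}_h$ the complete symmetry groups of the tetrahedron, the cube and the icosahedron.

\begin{theorem}
\label{th3D}
Let $a$ be a rapidly decreasing, divergence-free field in $\R^3$, invariant under ${\bf T}_d$, ${\bf O}_h$ or ${\bf Y}_h$, and set $N=5$, $6$ or $8$ respectively. Let $u$ be a strong solution on $[0,T]$, $0<T\le\infty$, starting from $a$. Then $u\in C([0,T],L^\infty_N)$. If $T=\infty$, then for all $x\in\R^3$, $t\ge0$ and $1\le p\le\infty$,
$$
|u(x,t)|\le C(1+|x|+\sqrt t)^{-N},\qquad \|u(t)\|_p\le C(1+t)^{-N/2+3/(2p)}.
$$
\end{theorem}

\begin{remark}
These statements contain Theorems~1.1 and~1.2 of \cite{Bra04} (we refer throughout to the arXiv version). There, $p$ is restricted to $p>d/(d-1)$, and the three-dimensional solution is taken in $C([0,T],L^\infty_4)$. The optimality of the space decay rates, also due to \cite{Bra04}, is recovered in section~\ref{examples}.
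\end{remark}

The original proof treats space and time separately. The space decay rests on a criterion of Brandolese and Meyer \cite{BrM}: certain polynomials built from the moments of $u\otimes u$ must be divisible by $|\xi|^2$. In dimension three this is checked by solving linear systems written from generators of each group. For the time decay, one shows that the vorticity has vanishing moments, invokes decay theorems for the vorticity equation, and returns to $u$ through the Biot--Savart law. In dimension three, the theorems so invoked require a small and rapidly decreasing initial vorticity. We know of no later complete proof, and the recent account in \cite{BP} describes the same mechanism. The space decay can also be approached through far-field expansions of high order, such as those of \cite{MT} and \cite{CQX}.

We use none of these results. The idea is to put the symmetry on the kernel instead of on the solution. The Oseen kernel, averaged over $G$, is an invariant divergence-free field, and so is each term of its Taylor series at the origin. But a large group admits no invariant divergence-free polynomial fields of low degree. Hence the averaged kernel is flat at the origin, and this gains the same power of $|x|$ and of $\sqrt t$.

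Several ingredients are borrowed. Elgindi and Jeong \cite{EJ} averaged the planar Biot--Savart kernel over a cyclic group to improve its decay. Splitting Duhamel's integral and applying Taylor's formula in weighted $L^\infty$ spaces is a standard technique (see \cite{Mi02}, \cite{BraRMI}, \cite{BP}). So is freezing one factor of the nonlinearity (see {\em e.g.\/} \cite{CQX}). The argument with trigonometric polynomials in section~\ref{sec2D} is applied in \cite{Bra04} to scalar polynomials in the plane, and five-fold axes and parity are used there for the icosahedral vorticity. Lemma~\ref{leray} is known (see \cite{SZZ} for $d=3$), and we prove it by Leray's method. What we believe to be new is Proposition~\ref{main}, which reduces both theorems to a question about polynomial fields.

Section~\ref{general} contains this proposition and all the analysis. Its algebraic hypotheses are verified in section~\ref{sec2D} for the plane and in section~\ref{sec3D} for the polyhedra. Section~\ref{examples}, which is not needed for the theorems, gives examples attaining the space decay rates.

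\section{Decay of the velocity field}
\label{general}

In this section $G$ is any finite subgroup of $O(d)$. The datum $a$ is rapidly decreasing, divergence-free and invariant, and $u$ is a strong solution on $[0,T]$ starting from $a$. By uniqueness, $u(t)$ is invariant as well. Let $\V_k$ be the space of invariant divergence-free fields whose components are homogeneous polynomials of degree $k$. We use the weight
$$
w(x,t)=|x|+\sqrt{1+t}.
$$

\begin{proposition}
\label{main}
Let $m\ge1$ be an integer and $N=d+m$.
\begin{enumerate}
\item If $T<\infty$ and $\curl$ is injective on $\V_k$ for $1\le k<m$, then $u\in C([0,T],L^\infty_N)$.
\item If $T=\infty$ and $\V_k=\{0\}$ for $1\le k<m$, then $u\in C([0,\infty[,L^\infty_N)$ and
$$
|u(x,t)|\le Cw(x,t)^{-N},\qquad \|u(t)\|_p\le C(1+t)^{-N/2+d/(2p)}\quad(1\le p\le\infty).
$$
\end{enumerate}
\end{proposition}

The two cases are treated together. In case~1 the constants may depend on $T$. In case~2 they are independent of time.

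\subsection{The averaged kernel}

The heat kernel $g_\tau(x)=(4\pi\tau)^{-d/2}e^{-|x|^2/(4\tau)}$ satisfies, by scaling,
\begin{equation}
\label{gauss}
|\nabla^kg_\tau(x)|\le C\tau^{j/2}(|x|+\sqrt\tau)^{-d-k-j}\qquad(j,k=0,1,\ldots).
\end{equation}
Taking Fourier transforms, one sees that the kernel of $e^{\tau\Delta}\P$ is the symmetric matrix
\begin{equation}
\label{oseen}
K_\tau=g_\tau I+\int_\tau^\infty\nabla^2g_\sigma\,d\sigma,
\end{equation}
and that its columns are divergence-free. From \eqref{gauss} with $j=0$ we get
\begin{equation}
\label{kernel}
|\nabla^kK_\tau(x)|\le C(|x|+\sqrt\tau)^{-d-k},\qquad \|\nabla K_\tau\|_1\le C\tau^{-1/2}.
\end{equation}

Fix a point $x$, a unit vector $e$ and times $0\le s<t\le T$. Put $\tau=t-s$ and
$$
\phi(y)=\frac1{|G|}\sum_{P\in G}P^TK_\tau(x-Py)\,e .
$$
This field is smooth, invariant and divergence-free. If $f$ and $v$ are bounded invariant fields, then
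\begin{equation}
\label{dual}
e\cdot e^{\tau\Delta}a(x)=\int a\cdot\phi\,dy,\qquad
e\cdot e^{\tau\Delta}\P\nabla\cdot(f\otimes v)(x)=-\int v\cdot(f\cdot\nabla)\phi\,dy .
\end{equation}
Indeed, both formulas hold with $K_\tau(x-y)e$ in place of $\phi(y)$, and the change of variables $y\mapsto Py$ shows that all the terms of the average give the same integral. Finally, let
$$
W=w(x,t),\qquad B=\{y:\ w(y,s)\le W/2\}.
$$
The set $B$ is either empty or a ball centered at the origin.

\begin{lemma}
\label{flat}
For $y\in B$ we have $|\nabla\phi(y)|\le C(1+|y|)^{m-1}W^{-N}$.
\end{lemma}

\Proof
Since $\sqrt\tau\ge\sqrt{1+t}-\sqrt{1+s}$, we have
\begin{equation}
\label{dist}
|x-Py|+\sqrt\tau\ \ge\ W-w(y,s)\ \ge\ W/2\qquad(y\in B,\ P\in G).
\end{equation}
Thus $|\nabla^m\phi|\le CW^{-N}$ on $B$, by \eqref{kernel}. Let $V_k$ be the term of degree $k$ in the Taylor series of $\phi$ at $0$. Invariance and incompressibility pass to each term, so $V_k\in\V_k$. By Taylor's formula,
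$$
\Bigl|\nabla\phi(y)-\sum_{1\le k<m}\nabla V_k(y)\Bigr|\le C|y|^{m-1}W^{-N}\qquad(y\in B).
$$
In case~2 the sum vanishes, and we are done.

In case~1, as $\V_k$ has finite dimension, the coefficients of $V_k$ are controlled by those of $\curl V_k$, that is, by $|\nabla^{k-1}\curl\phi(0)|$. The integral in \eqref{oseen} only contributes a gradient to $\phi$. So these coefficients are bounded by $C|\nabla^kg_\tau(x)|$. By \eqref{gauss} with $j=m-k$, and \eqref{dist} with $y=0$, this is at most $CT^{(m-k)/2}W^{-N}$.
\endProof

We now set $[v]_t=\|w(\cdot,t)^Nv\|_\infty$.

\begin{lemma}
\label{linear}
For $0\le s<t\le T$ and bounded invariant fields $f$ and $v$,
\begin{align}
\bigl[e^{(t-s)\Delta}\P\nabla\cdot(f\otimes v)\bigr]_t
&\le C\bigl((t-s)^{-1/2}+(1+s)^{-1/2}\bigr)\|f\|_\infty[v]_s, \label{key}\\
[e^{t\Delta}a]_t&\le C. \label{heat}
\end{align}
The constant in \eqref{heat} depends on $a$.
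\end{lemma}

\Proof
By \eqref{dual}, the first estimate amounts to bounding $\int w(y,s)^{-N}|\nabla\phi(y)|\,dy$. The integral outside $B$ is at most
$$
2^NW^{-N}\|\nabla\phi\|_1\le CW^{-N}(t-s)^{-1/2}.
$$
Since $1+|y|\le w(y,s)$, Lemma~\ref{flat} shows that the integral over $B$ is at most
$$
CW^{-N}\int w(y,s)^{-d-1}\,dy=CW^{-N}(1+s)^{-1/2}.
$$
This proves \eqref{key}.

On bounded time intervals, \eqref{heat} follows from the elementary inequality
\begin{equation}
\label{peetre}
\|h*v\|_{L^\infty_N}\le\|(1+|x|)^Nh\|_1\,\|v\|_{L^\infty_N}
\end{equation}
with $h=g_t$. Let then $t\ge1$, and take $s=0$. For every $y$,
$$
|\phi(y)-\phi(0)|\le C(1+|y|)^NW^{-N}.
$$
On $B$ this follows from Lemma~\ref{flat}. Outside $B$ it holds because $|\phi|\le C$ and $1+|y|>W/2$. Moreover $\int a=0$, since $\widehat a$ is continuous and $\xi\cdot\widehat a(\xi)=0$. So we may replace $\phi$ by $\phi-\phi(0)$ in the first formula of \eqref{dual}, and \eqref{heat} follows.
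\endProof

\subsection{Proof of Proposition~\ref{main}}

\paragraph{Space decay}
We begin with case~1. We regard (NS) as the linear equation $u=e^{t\Delta}a-Lu$, where
$$
Lv(t)=\int_0^te^{(t-s)\Delta}\P\nabla\cdot(u\otimes v)(s)\,ds .
$$
The operator $L$ preserves invariance. On $[0,T]$ the field $u$ is bounded, $w$ is comparable to $1+|x|$, and $1\le\sqrt T\,(t-s)^{-1/2}$. Hence, for invariant $v$,
$$
\|Lv(t)\|_{L^\infty_\gamma}\le C\int_0^t(t-s)^{-1/2}\|v(s)\|_{L^\infty_\gamma}\,ds,
$$
both for $\gamma=0$, by \eqref{kernel}, and for $\gamma=N$, by \eqref{key}. Let $X_\gamma$ be the Banach space of invariant fields on $\R^d\times[0,T]$ with norm $\sup_te^{-\lambda t}\|v(t)\|_{L^\infty_\gamma}$. On $X_0$ and on $X_N$, the norm of $L$ is at most $C\sqrt{\pi/\lambda}$. For large $\lambda$, the map $v\mapsto e^{t\Delta}a-Lv$ is therefore a contraction of both spaces. Its only fixed point in $X_0$ is $u$, and it has a fixed point in $X_N\subset X_0$. Thus $u\in X_N$.

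To check continuity, let $0<\delta<t_0\le T$ and restart (NS) at time $t_0-\delta$. By \eqref{key}, for $|t-t_0|<\delta$ and $t\le T$,
$$
u(t)=e^{(t-t_0+\delta)\Delta}u(t_0-\delta)+O(\sqrt\delta)\qquad\hbox{in }L^\infty_N.
$$
The first term is continuous in $t$ with values in $L^\infty_N$, by \eqref{peetre}. As $\delta$ is arbitrarily small, $u$ is continuous at $t_0$. Likewise $u(t)=e^{t\Delta}a+O(\sqrt t)$ in $L^\infty_N$, so $u(t)\to a$ in the sense of distributions as $t\to0$.

\paragraph{Time decay}
We turn to case~2. Case~1 applies on every bounded interval. In place of a smallness condition we use the following consequence of the energy inequality.

\begin{lemma}
\label{leray}
We have $\|u(t)\|_\infty=o(t^{-1/2})$ as $t\to\infty$.
\end{lemma}

\Proof
From \eqref{energy} and Ladyzhenskaya's inequality $\|u\|_4\le C\|u\|_2^{1-d/4}\|\nabla u\|_2^{d/4}$ we get $\int_0^\infty\|u\|_4^{8/d}\,ds<\infty$. So for each large $t$ there are $t_0\in[t/4,t/2]$ and $\eta>0$ such that $\|u(t_0)\|_4\le\eta=o(t^{-d/8})$. The function
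$$
A(r)=\sup_{0\le\sigma\le r}\sigma^{d/8}\|u(t_0+\sigma)\|_\infty
$$
is continuous and vanishes at $r=0$. Restart (NS) at $t_0$. Using $\|e^{\sigma\Delta}u(t_0)\|_\infty\le C\sigma^{-d/8}\eta$, the bound \eqref{kernel} and the fact that $d/4<1$, we find
$$
A(r)\le C\eta+Ct^{1/2-d/8}A(r)^2\qquad(0\le r\le t).
$$
Now $\eta\,t^{1/2-d/8}\to0$, because $d\ge2$. So for large $t$ this inequality excludes the value $A(r)=2C\eta$, and $A$ stays below it. Taking $r=t-t_0\ge t/2$ gives $\|u(t)\|_\infty=o(t^{-d/4})$.
\endProof

The function $M(t)=[u(t)]_t$ is locally bounded, and Lemma~\ref{linear} gives
\begin{equation}
\label{volterra}
M(t)\le C+C\int_0^t\bigl((t-s)^{-1/2}+s^{-1/2}\bigr)\|u(s)\|_\infty M(s)\,ds .
\end{equation}
We apply this inequality twice. Let $\mu(r)=\sup_{t\le r}(1+t)^{-1/4}M(t)$. By Lemma~\ref{leray}, for each $\epsilon>0$ there is $C_\epsilon$, independent of $r$, such that
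$$
\|u(s)\|_\infty M(s)\le\bigl(C_\epsilon+\epsilon\mu(r)\bigr)s^{-1/4}\qquad(0<s\le r).
$$
Then \eqref{volterra} yields $\mu(r)\le C+C(C_\epsilon+\epsilon\mu(r))$, with $C$ independent of $\epsilon$ and $r$. Choosing $\epsilon=1/(2C)$, we obtain $M(t)\le C(1+t)^{1/4}$. Since $N\ge3$, it follows that
$$
\|u(s)\|_\infty M(s)\le(1+s)^{-N/2}M(s)^2\le C(1+s)^{-1}.
$$
With this estimate, the right-hand side of \eqref{volterra} is bounded. Hence $|u|\le Cw^{-N}$. Finally $\|w(\cdot,t)^{-N}\|_p=C(1+t)^{-N/2+d/(2p)}$ for $1\le p\le\infty$, because $N>d$. Proposition~\ref{main} is proved.
\endProof

\section{Two-dimensional flows}
\label{sec2D}

It remains to determine $\V_k$ for small $k$. One observation serves in both dimensions. Let $R_\theta$ be the rotation of angle $\theta$ about the origin $(d=2)$, or about a fixed axis through the origin $(d=3)$.

\begin{lemma}
\label{trig}
Let $V$ be a polynomial field of degree $k$ which is invariant under $R_{2\pi/q}$, where $q>k+1$ is an integer. Then $V$ is invariant under every $R_\theta$.
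\end{lemma}

\Proof
For fixed $y$, the components of $R_{-\theta}V(R_\theta y)$ are trigonometric polynomials in $\theta$, of degree at most $k+1<q$ and of period $2\pi/q$. So they are constant.
\endProof

\noindent{\em Proof of Theorem~\ref{th2D}.}
Let $G=C_n$ or $D_n$, and $m=\max(n-1,1)$, so that $N\ge n+1$. Let $V\in\V_k$ with $1\le k<m$. Then $n>k+1$, and by Lemma~\ref{trig} the field $V$ is invariant under all rotations. Hence
$$
V(y)=|y|^{k-1}(\alpha y+\beta y^\perp),\qquad y^\perp=(-y_2,y_1),
$$
for some constants $\alpha$ and $\beta$. The divergence of $V$ is $(k+1)\alpha|y|^{k-1}$, so $\alpha=0$. Its curl is $(k+1)\beta|y|^{k-1}$, so $\curl$ is injective on $\V_k$, and case~1 of Proposition~\ref{main} applies. If $G=D_n$, then also $\beta=0$, because a reflection changes the field $y^\perp$ into its opposite. Thus case~2 applies.
\endProof

\section{Flows with polyhedral symmetry}
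\label{sec3D}

We need only two facts about the groups. First, ${\bf T}_d$, ${\bf O}_h$ and ${\bf Y}_h$ contain rotations of order $q=3$, $4$ and $5$ respectively, about at least two distinct axes. These axes pass through the vertices of the tetrahedron, the centers of the faces of the cube, and the vertices of the icosahedron. Second, $-I\in{\bf Y}_h$.

\medskip
\noindent{\em Proof of Theorem~\ref{th3D}.}
Let $V\in\V_k$ with $1\le k\le q-2$. By Lemma~\ref{trig}, $V$ is invariant under all rotations about two distinct axes, and these generate $SO(3)$. In particular $V(y)$ is fixed by the rotations that fix $y$, and it follows that $V(y)=\alpha|y|^{k-1}y$ for a constant $\alpha$. The divergence is $(k+2)\alpha|y|^{k-1}$, so $V=0$.

This gives $\V_1=\{0\}$ for ${\bf T}_d$, $\V_1=\V_2=\{0\}$ for ${\bf O}_h$, and $\V_1=\V_2=\V_3=\{0\}$ for ${\bf Y}_h$. For the last group we also have $\V_4=\{0\}$, since a field invariant under $-I$ is odd. So Proposition~\ref{main} applies, in case~1 if $T<\infty$ and in case~2 if $T=\infty$, with $m=2$, $3$ and $5$. These values give $N=5$, $6$ and $8$.
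\endProof

\begin{remark}
The same lines prove Theorem~\ref{th3D} for the rotation group of the tetrahedron with $N=5$. They also prove it with $N=6$ for the rotation group of the cube, and for the group generated by $-I$ and the rotations of the tetrahedron.
\end{remark}

\section{Examples attaining the decay rates}
\label{examples}

The argument below is a variant of the integral identities of Dobrokhotov and Shafarevich \cite{DS94}; see also \cite{BrM}.

\begin{proposition}
Let $G$ be $D_n$ $(n\ge2)$, ${\bf T}_d$, ${\bf O}_h$ or ${\bf Y}_h$, and let $N=d+m$ be $n+1$, $5$, $6$ or $8$ respectively. There is an invariant divergence-free $a\in C_c^\infty(\R^d)$ such that, for every sufficiently small $t>0$,
$$
\limsup_{|x|\to\infty}|x|^N|u(x,t)|>0.
$$
\end{proposition}

\Proof
We first find a harmonic polynomial $H\ne0$, homogeneous of degree $m+1$, with $H\circ P=H$ for all $P\in G$. In suitable coordinates, consider respectively
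$$
Q=\mathop{\rm Re}(x_1+ix_2)^n,\qquad x_1x_2x_3,\qquad x_1^4+x_2^4+x_3^4,\qquad \prod_{j=1}^6(v_j\cdot x),
$$
where the $\pm v_j$ are the vertices of the icosahedron. These polynomials are invariant. For the last one, $G$ acts on $Q$ by a sign, which is trivial on $-I$ and on the simple group $G\cap SO(3)\simeq A_5$. None of them is divisible by $|x|^2$. So we may take for $H$ the harmonic term in the unique decomposition $Q=H+|x|^2Q'$.

Next we choose $a$. Rotate the coordinates so that $\partial_1^2H\not\equiv0$. Let $\psi\not\equiv0$ be a smooth function supported in a small ball, on which $\partial_1^2H$ does not vanish and whose images under the elements of $G$ are pairwise disjoint. Put
$$
b=(\partial_2,-\partial_1,0)\bigl(\psi\cos\lambda x_2\bigr),\qquad a(x)=\sum_{P\in G}P^Tb(Px),
$$
omitting the third component if $d=2$. For large $\lambda$,
$$
\int a\cdot(\nabla^2H)a\,dx=|G|\lambda^2\int\psi^2\sin^2(\lambda x_2)\,\partial_1^2H\,dx+O(\lambda)\ne0 .
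$$
We know that $|u|\le C(1+|x|)^{-N}$ near $t=0$, and that $u(t)\to a$ uniformly. By dominated convergence,
$$
J(t)=\int_0^t\!\!\int u\cdot(\nabla^2H)u\,dx\,ds\ne0\qquad\hbox{for all small }t>0.
$$

Let $\chi$ be a smooth function equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Multiplying a stream function or vector potential of $\nabla H$ by $\chi$, we obtain a divergence-free field $\Phi$, equal to $\nabla H$ for $|x|\le1$ and to $0$ for $|x|\ge2$. We test (NS) against $\Phi_R=R^m\Phi(\cdot/R)$:
$$
\int u(t)\cdot\Phi_R\,dx=\int a\cdot\Phi_R\,dx+\int_0^t\!\!\int u\cdot\Delta\Phi_R\,dx\,ds+\int_0^t\!\!\int u\cdot(u\cdot\nabla)\Phi_R\,dx\,ds .
$$
For large $R$, the first term on the right is $\int a\cdot\nabla H=0$. The second is $O(R^{-2})$, since $\Delta\Phi_R$ is $O(R^{m-2})$ and is supported in $R\le|x|\le2R$. The third tends to $J(t)$.

On the left, we may subtract $\nabla(\chi(x/R)H)$ from $\Phi_R$, because $u(t)$ is divergence-free. The difference is $O(R^m)$ and is supported in the same annulus. So the left-hand side is at most $CR^N\sup_{|x|\ge R}|u(x,t)|$ in absolute value. Letting $R\to\infty$, we get $|J(t)|\le C\limsup_{|x|\to\infty}|x|^N|u(x,t)|$.
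\endProof

\end{document}
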